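# Bounded trailing by counting: a short proof of the Burjons–Frei–Raszyk theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burjons, Frei and Raszyk proved that a finite-valued transducer has an equivalent deterministic two-tape automaton if and only if it has bounded trailing, and that this criterion is undecidable. The hardest part is necessity, which they prove by an induction that pumps many computations simultaneously. We replace that induction by a single count, which also gives a trailing bound that is linear in each parameter. We add short proofs of sufficiency and undecidability. The only external result used is the undecidability of the halting problem.

## 1. The theorem

We write $\lambda$ for the empty word, and $x\preceq y$ if $x$ is a prefix of $y$. Transducers and two-tape automata are finite directed graphs with an initial state, a set of final states, and edges labelled by pairs of words, written *input/output*. Labels are concatenated along paths, and $p\xrightarrow{a/u}q$ denotes a path with label $a/u$. A path is *accepting* if it leads from the initial state to a final state.

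In a **transducer** $T$, each edge has a label $\sigma/w$ with $\sigma\in\Sigma$ and $w\in\Gamma^*$. The relation $R$ of $T$ is the set of labels of its accepting paths. The transducer is *$k$-valued* if $R$ gives each input at most $k$ outputs, and *finite-valued* if it is $k$-valued for some $k$. It is *unambiguous* if each input has at most one accepting path. Unambiguous transducers are 1-valued.

A word $v$ is a **trail** of $T$ if there are accepting paths

$$
q_0\xrightarrow{a/uv}q_1\xrightarrow{b_1/w_1}f_1
\qquad\text{and}\qquad
q_0\xrightarrow{a/u}q_2\xrightarrow{b_2/vw_2}f_2. \tag{1}
$$

We call them the *leader* and the *trailer*. The transducer has **bounded trailing** if its trails have bounded length.

A **deterministic two-tape automaton** (2t-DFA) uses an end marker $\dashv$ and has two kinds of states. Edges leaving an *input state* have labels $\sigma/\lambda$ with $\sigma\in\Sigma\cup\{\dashv\}$. Edges leaving an *output state* have labels $\lambda/\gamma$ with $\gamma\in\Gamma\cup\{\dashv\}$. Edges leaving the same state have distinct labels. The automaton is *equivalent* to $T$ if the labels of its accepting paths form the set

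$$R^{\dashv}=\{(a{\dashv},\,y{\dashv}) : (a,y)\in R\}.$$

This is the Rabin–Scott model [4]. The appendix gives the routine translations to and from the variant used in [1].

**Theorem** (Burjons, Frei and Raszyk [1]).

- **(a)** Every finite-valued transducer with an equivalent 2t-DFA has bounded trailing.
- **(b)** Every transducer with bounded trailing has an equivalent 2t-DFA, which can be constructed effectively.
- **(c)** Bounded trailing is undecidable, even for unambiguous transducers. Hence so is the existence of an equivalent 2t-DFA.

### Previous work

Fischer and Rosenberg [3] proved that the existence of an equivalent 2t-DFA is undecidable for general nondeterministic two-tape automata. Choffrut [2] characterized the functional transducers that can be determinized as transducers. The theorem above is due to [1], and I know of no other proof of it.

The proof of (a) in [1, Section V] cuts a trail into blocks of recursively defined lengths and distinguishes two cases. The main case is an induction with $k$ rounds. Round $i$ finds and deletes a loop common to one computation of the transducer and $i$ computations of the automaton. The resulting trailing bound exceeds $(s|Q_T|)^k\,|Q_A|^{k(k+1)/2}$. Here $Q_T$ and $Q_A$ are the state sets of the two machines, and $s$ is the maximal output length of an edge of $T$.

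### What is new

The main contribution is the proof of (a) in Section 3. It needs no block decomposition, case distinction, induction on $k$, or simultaneous pumping. The idea is that an $n$-state automaton can read at most $kn$ output words together with a given input prefix and still be able to accept. A long trail would force it to read more. The resulting bound is $O(ks|Q_T||Q_A|)$. For the automaton model of [1], the implied constant depends on the alphabets.

Two elementary ingredients are shared with [1]: completing a computation by a shortest path, and the absence of output-only cycles.

For (b) and (c) we keep the underlying ideas of [1], namely a subset construction and a transducer with a copy mode and a step mode, and simplify their execution. Our subset construction needs no shared buffer, no normalization step, and no advance knowledge of a trailing bound. Our reduction starts directly from the halting problem, and a single word equation describes its trails.

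## 2. Two preliminary observations

We use determinism in the following form.

**(D)** *If two paths from the initial state of a 2t-DFA have labels $a/x$ and $a'/x'$, with $a\preceq a'$ and $x\preceq x'$, then the first is an initial segment of the second.*

Indeed, suppose the paths agree so far and the first has another edge. The letter it reads is also the next letter on that tape for the second path, so the second path continues. The state determines the tape, and the letter determines the edge.

It is convenient to give $T$ end markers too. Add a new state $f$, make it the only final state, and add an edge $q\xrightarrow{\dashv/\dashv}f$ from each formerly final state $q$. The relation becomes $R^{\dashv}$, and $k$-valuedness is preserved.

The nonempty trails do not change. Old trails clearly remain trails. Conversely, if (1) holds in the new transducer with $v\ne\lambda$, then $q_2\neq f$. So neither $a$ nor $uv$ contains $\dashv$, and we may delete the last edge of both paths.

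In Sections 3 and 4, $T$ denotes this end-marked transducer, $m$ is its number of states, and $s\ge1$ is the maximal output length of its edges. If $f$ is reachable from a state, it is reachable by at most $m-1$ edges.

## 3. Necessity

Part (a) follows from the next statement.

**Proposition.** *If $T$ is $k$-valued and has an equivalent 2t-DFA $A$ with $n$ states, then every trail of $T$ is shorter than $(ks+1)mn$.*

**Proof.** Fix paths as in (1). Delete all states of $A$ that lie on no accepting path. Then $k$-valuedness has two consequences.

**(i)** *The set*

$$X=\{x : \text{some path from the initial state of } A \text{ has label } a/x\}$$

*has at most $kn$ elements.* For each state $p$, fix a path from $p$ to a final state, with label $b/w$ say. Distinct words $x$ for which $a/x$ leads to $p$ give distinct outputs $xw$ for the input $ab$. So there are at most $k$ such words for each $p$.

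**(ii)** *No path of $A$ has $n$ consecutive output edges.* They would contain a cycle, and repeating it would give one input infinitely many outputs.

Now let $x$ be any word with

$$u\preceq x\preceq uv\qquad\text{and}\qquad |x|\le |uv|-mn. \tag{2}$$

We show that $x$ is obtained from a word of $X$ by deleting fewer than $sm$ final letters.

*Use the leader.* Completing it from $q_1$ by a shortest path, we may assume $|b_1|<m$. Consider the accepting path of $A$ with label $ab_1/uvw_1$. Once it has read $a$, fewer than $m$ input edges remain, so by (ii) fewer than $mn$ output edges remain. By (2), it has then read all of $x$. Hence it has an initial segment $\pi$ with label $a'/x$ for some $a'\preceq a$.

*Use the trailer.* Follow it from $q_2$ until its total output first has $x$ as a prefix. This overshoots $x$ by at most $s-1$ letters. Then take a shortest path to $f$, which outputs at most $s(m-1)$ more letters. We obtain a pair

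$$(ab,\,xw)\in R^{\dashv}\qquad\text{with}\qquad |w|<sm.$$

By (D), the accepting path of $A$ for this pair begins with $\pi$. Continue along it from the end of $\pi$ until all of $a$ has been read. The output $x'$ read by then belongs to $X$ and satisfies $x\preceq x'\preceq xw$, as required.

By (i), at most $kn\cdot sm$ words can be obtained in this way. At least $|v|-mn+1$ words satisfy (2). Therefore $|v|-mn+1\le ksmn$. ∎

## 4. Sufficiency

We construct an automaton $B$ that reads the output slightly ahead of $T$. A pair $(q,z)$ represents a computation of $T$ that is in state $q$ and has yet to produce the word $z$, which $B$ has already read.

Call $(q,z)$ *live* if $z$ is a prefix of the output of some path from $q$ to $f$. This is decidable, since those outputs form a regular language that can be computed from $T$. For a set $S$ of pairs, let $\operatorname{live}S$ be the set of its live pairs.

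The states of $B$ are the sets reachable from the initial state $\operatorname{live}\{(q_0,\lambda)\}$ by the following rules.

- If $S$ contains a pair $(q,z)$ with $|z|<s$ and no $\dashv$ in $z$, then $S$ is an output state. Reading $\gamma$ leads to
$$\operatorname{live}\{(q,z\gamma):(q,z)\in S\}.$$
- Otherwise $S$ is an input state. Reading $\sigma$ leads to
$$\operatorname{live}\{(q',z):(q,wz)\in S\text{ and }q\xrightarrow{\sigma/w}q'\text{ is an edge of }T\}.$$

A state is final if it contains $(f,\lambda)$. The following invariant holds initially and is preserved by both rules.

**(I)** *If $B$ reaches $S$ by reading $a/x$, and $(q,z)\in S$, then $x=uz$ and $q_0\xrightarrow{a/u}q$ for some $u$.*

In particular, $B$ accepts only pairs in $R^{\dashv}$.

**$B$ accepts every pair in $R^{\dashv}$.** Fix an accepting path $\rho$ of $T$ with label $\alpha/\xi$, and run $B$ on this pair. We maintain that, after reading $a/x$, its state $S$ contains the pair $(q,z)$, where $q_0\xrightarrow{a/u}q$ is an initial segment of $\rho$ and $x=uz$. Such a pair is always live, as the rest of $\rho$ shows.

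The assertion holds initially. If $a=\alpha$, then $x=\xi$ and $(q,z)=(f,\lambda)$, so $B$ accepts. Otherwise $a$ contains no $\dashv$, and $B$ can read one more letter while preserving the assertion:

- Suppose $S$ is an output state. Applying (I) to a pair of $S$ without $\dashv$ shows that $x$ contains no $\dashv$. So $\xi$ has a next letter $\gamma$, and reading it yields $(q,z\gamma)$.
- Suppose $S$ is an input state. Then either $|z|\ge s$ or $z$ is the entire remaining output of $\rho$. In both cases the next edge $q\xrightarrow{\sigma/w}q'$ of $\rho$ satisfies $z=wz'$ for some $z'$. Reading $\sigma$ yields $(q',z')$.

**$B$ is finite if all trails have length at most $t$.** We show that every pair $(q,z)$ that occurs has $|z|\le s+t$. Words grow only on leaving an output state, and then by one letter. So it suffices to show that all words in an output state $S$ are shorter than $s+t$.

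Choose $(q_1,z_1)\in S$ with $|z_1|<s$, and let $(q_2,z_2)\in S$ have $|z_2|>|z_1|$. By (I), we can write $z_2=vz_1$, and there are paths

$$q_0\xrightarrow{a/uv}q_1\qquad\text{and}\qquad q_0\xrightarrow{a/u}q_2.$$

Both pairs are live, so these paths extend to accepting paths of the form (1). Thus $v$ is a trail, and $|z_2|=|v|+|z_1|<t+s$.

Exploring the reachable states therefore terminates and produces an equivalent 2t-DFA. This proves (b). ∎

## 5. Undecidability

Let $M$ be a deterministic Turing machine started on a blank two-way infinite tape. Whether $M$ halts is undecidable [5]. We construct an unambiguous transducer $T_M$ that has bounded trailing exactly when $M$ halts.

**Configurations.** Let $C$ be the set of *cells*: tape symbols, including the blank $\square$, and pairs (state, tape symbol), which mark the head. Call such a pair *halting* if $M$ halts on it. In a step of $M$, the new content of a cell is a function $\varphi:C^3\to C$ of its left neighbour, itself and its right neighbour. Define $\varphi$ arbitrarily on triples that occur in no non-halting configuration.

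For $y=y_1\cdots y_\ell\in C^*$, put $y_i=\square$ outside $1\le i\le\ell$, and define the concatenation

$$\operatorname{next}(y)=\prod_{i=0}^{\ell+1}\varphi(y_{i-1},y_i,y_{i+1}).$$

This word is two letters longer than $y$. Let $c_0$ be the single cell (initial state, $\square$), and let $c_{j+1}=\operatorname{next}(c_j)$. For as long as $M$ runs, $c_j$ is its configuration after $j$ steps. So $M$ halts if and only if some $c_j$ contains a halting cell.

Let $G$ be the deterministic transducer with state set $C^2$, initial state $(\square,\square)$, and edges

$$(\alpha,\beta)\xrightarrow{\gamma\,/\,\varphi(\alpha,\beta,\gamma)}(\beta,\gamma)\qquad(\gamma\in C\text{ not halting}),$$

$$(\alpha,\beta)\xrightarrow{\#\,/\,\varphi(\alpha,\beta,\square)\,\varphi(\beta,\square,\square)\,\#}(\square,\square).$$

Its output $G(x)$ on $x\in(C\cup\{\#\})^*$ is defined exactly when $x$ has no halting cell. It rewrites each block $y\#$ as $\operatorname{next}(y)\#$. If $x$ has $j$ occurrences of $\#$, then $|G(x)|=|x|+2j$.

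**The transducer $T_M$.** Add to $G$ a new initial state $q_0$, a copying state $p$, and a sole final state $f$. Using fresh input letters $\triangleright,0,1$, add the edges

$$q_0\xrightarrow{\triangleright/\lambda}p,\qquad p\xrightarrow{\gamma/\gamma}p\quad(\gamma\in C\cup\{\#\}),\qquad p\xrightarrow{0/\lambda}f,$$

$$q_0\xrightarrow{\triangleright/c_0\#}(\square,\square),\qquad r\xrightarrow{1/\lambda}f\quad(r\in C^2).$$

Each of the two branches is deterministic, and the last input letter determines which one can accept. So $T_M$ is unambiguous.

A nonempty trail requires two different paths on the same input. That input must be $\triangleright x$ with $x\in(C\cup\{\#\})^*$, with one path in each branch. Their outputs are $x$ and the longer word $c_0\#G(x)$. Both paths can be completed to accepting paths, and the copying path can first output any word. Hence the nonempty trails are exactly the words $v$ such that

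$$c_0\#\,G(x)=xv\qquad\text{for some }x. \tag{3}$$

If $x$ has $j$ occurrences of $\#$, then (3) gives $|v|=2j+2$.

If $M$ does not halt, then $x=c_0\#\cdots c_{j-1}\#$ and $v=c_j\#$ satisfy (3) for every $j$. So trailing is unbounded.

If $M$ halts, choose $h$ such that $c_h$ contains a halting cell. Given (3), write $x=d_0\#\cdots d_{j-1}\#d$ with $d_0,\dots,d_{j-1},d\in C^*$. The left side of (3) begins with

$$c_0\#\operatorname{next}(d_0)\#\cdots\operatorname{next}(d_{j-1})\#.$$

Comparing blocks from left to right gives $d_i=c_i$ for all $i<j$. Since $G(x)$ is defined, $x$ has no halting cell, so $j\le h$. Every trail therefore has length at most $2h+2$.

Thus bounded trailing is undecidable for unambiguous transducers. By (a) and (b), so is the existence of an equivalent 2t-DFA. This proves (c). ∎

## Appendix: the automaton model of [1]

In [1], a two-tape automaton sees the symbols under both heads. In each step it changes state and advances one or both heads, never beyond an end marker. When both heads are on their markers, it accepts if its state is accepting.

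*From that model to ours.* Use states $(p,\sigma,\gamma)$, where $p$ is the simulated state and each of $\sigma,\gamma$ is either the scanned symbol or "?", meaning not yet read. Start in $(p_0,?,?)$, where $p_0$ is the initial state. Each edge reads one missing symbol, input first. If both symbols are then known and are not both $\dashv$, the same edge performs the simulated transition and resets to "?" the entry of each head that advances. The final states are the states $(p,\dashv,\dashv)$ with $p$ accepting. The number of states grows by a factor of at most $(|\Sigma|+2)(|\Gamma|+2)$.

*From our model to that one.* Simulate the edges in order, advancing the relevant head. An edge that reads $\dashv$ moves no head. Record it in a flag and merge it with the next step, or with the acceptance test if both heads are on their markers. If the simulation cannot continue before both markers have been read, move both heads to their markers and reject.
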